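# Boundary bubbles for a near-critical Hamiltonian system with Neumann conditions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pistoia and Schiera constructed solutions of a slightly subcritical Lane–Emden system with Neumann conditions that blow up at a nondegenerate critical point of the mean curvature. We give a short proof that uses no expansion of the projected bubble, no convergence rate and no reduced energy. The gradient of the mean curvature is read off from Pohozaev identities for rigid motions that slide along the boundary. The same proof covers more exponents and the slightly supercritical case.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain with outer normal $\nu$ and mean curvature $H$ (positive for a ball), and let $\mu>0$. Let $p\ge q>1$ lie on the critical hyperbola, that is,
$$\alpha:=\frac N{p+1},\qquad \beta:=\frac N{q+1},\qquad \alpha+\beta=N-2 .$$
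Then $q\beta=\alpha+2$ and $p\alpha=\beta+2$. Fix $s,t\in\mathbb R$ and put
$$p_\varepsilon=p-s\varepsilon,\qquad q_\varepsilon=q-t\varepsilon,\qquad \kappa=\frac s{(p+1)^2}+\frac t{(q+1)^2}.$$
We study
$$-\Delta u+\mu u=v^{q_\varepsilon},\quad -\Delta v+\mu v=u^{p_\varepsilon},\quad u,v>0\ \text{ in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega. \tag{1}$$

Let $W=(U,V)$ be the positive radial ground state of $-\Delta U=V^q$, $-\Delta V=U^p$ in $\mathbb R^N$ with $U(0)=1$ [L, HV]. Set
$$U_{\delta,\xi}=\delta^{-\alpha}U\Big(\frac{\cdot-\xi}\delta\Big),\qquad V_{\delta,\xi}=\delta^{-\beta}V\Big(\frac{\cdot-\xi}\delta\Big).$$
(The displayed definition in [PS] interchanges these two exponents, but the computations there use the ones above.) Let $Pf$ solve $(-\Delta+\mu)Pf=-\Delta f$ in $\Omega$ with $\partial_\nu Pf=0$, and let
$$\|(u,v)\|_X=\|{-\Delta u}+\mu u\|_{L^{(q+1)/q}(\Omega)}+\|{-\Delta v}+\mu v\|_{L^{(p+1)/p}(\Omega)} .$$

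**Theorem.** *Let $N\ge4$ and $p\ge q>\max\{1,\frac3{N-2}\}$. Let $\xi_0\in\partial\Omega$ be a nondegenerate critical point of $H$ with $\kappa H(\xi_0)<0$. Then for all small $\varepsilon>0$, system (1) has a classical solution $(u_\varepsilon,v_\varepsilon)$ such that*
$$\big\|(u_\varepsilon,v_\varepsilon)-(PU_{\delta_\varepsilon,\xi_\varepsilon},PV_{\delta_\varepsilon,\xi_\varepsilon})\big\|_X\to0\qquad(\varepsilon\to0),$$
*where $\xi_\varepsilon\in\partial\Omega$, $\xi_\varepsilon\to\xi_0$ and $\delta_\varepsilon/\varepsilon\to d_0>0$.*

### Previous results

The case $s=t=1$, $q\ge\frac4{N-2}$ is the main theorem of Pistoia and Schiera [PS]. To my knowledge theirs is the only earlier proof. The scalar analogues are due to Rey and Wei [RW] and to del Pino, Musso and Pistoia [DMP]. Guo and Peng [GP] treated the slightly supercritical system with $\mu=0$ in a ball.

The proof in [PS] has three main computations:

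1. an expansion of $PU_{\delta,\xi}$ and $PV_{\delta,\xi}$, using half-space correctors and Green function estimates;
2. an error bound $O(\varepsilon^{1/2+\sigma})$, with several cases according to the exponents;
3. an expansion of a reduced energy, which is needed in $C^1$.

The linear theory and the differentiable dependence on parameters are referred to the literature.

### What is new

Our proof is also a finite-dimensional reduction, but it needs none of these three computations. We solve a modified problem and show only that its rescaled solution converges to $W$ in a weighted norm and depends continuously on the parameters. This suffices because we test the equations with a dilation and with rigid motions whose normal components vanish to second order at the concentration point. The resulting identities carry the correct powers of $\delta$ explicitly, so we can simply pass to the limit.

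Two extensions require no extra work. The condition $q\ge\frac4{N-2}$ becomes $q>\frac3{N-2}$, which covers the range $0<\gamma<1$ left open in [PS]. The choices $s,t=\pm1$ with $\kappa\neq0$ give the supercritical and mixed results predicted in Remarks 4 and 5 of [PS].

### Tools and credit

Besides standard elliptic theory [ADN] and Brouwer degree, we use two facts about $W$ that [PS] also uses: its decay [HV] and its nondegeneracy [FKP]. For completeness, the appendix gives a short proof of the latter.

Several devices are borrowed. Weighted sup norms are used in [RW, DMP]. The finite-rank modification in Section 4 is E. Schmidt's classical trick. Pohozaev identities for such systems appear in [M], and the idea of using Pohozaev identities to remove Lagrange multipliers appears in [PWY]. Related boundary integrals locate subcritical scalar spikes in [GN].

## 2. Setting

**Weights.** Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $m=\min\{N-2,\ q(N-2)-2\}$. By [HV, Theorem 2], as $r\to\infty$ we have $V=O(r^{2-N})$ and $U=O(r^{-m})$, with an extra factor $\log r$ for $U$ if $q=\frac N{N-2}$.

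Our hypotheses give $m>1$. Also $pm>N$, because $p(N-2)\ge N+2$ and
$$p\big(q(N-2)-2\big)=p(q+1)\alpha>(p+1)\alpha=N.$$
Choose $a$ slightly below $m$, then $b$ slightly below $N-2$, then $\eta>0$ small. For all small $\varepsilon\ge0$ we have $p_\varepsilon,q_\varepsilon>1$ and
$$\max\{a,b\}+\eta<N-2,\qquad q_\varepsilon b\ge a+2+2\eta,\qquad p_\varepsilon a\ge b+2+2\eta,\qquad a+b>N-1. \tag{2}$$
The formula $r^{N-1}U'=-\int_0^r\tau^{N-1}V^q\,d\tau$, its analogue for $V$, and the radial equations give $U',V'<0$ for $r>0$ and
$$|\nabla^kU|\le C\langle y\rangle^{-a-k},\qquad |\nabla^kV|\le C\langle y\rangle^{-b-k}\qquad(k=0,1,2). \tag{3}$$

**Nondegeneracy.** Define $Z_j=(\Phi_j,\Psi_j)$ by
$$Z_0=(y\cdot\nabla U+\alpha U,\ y\cdot\nabla V+\beta V),\qquad Z_j=\partial_jW\quad(1\le j\le N).$$
These pairs solve
$$-\Delta\phi=qV^{q-1}\psi,\qquad-\Delta\psi=pU^{p-1}\phi\qquad\text{in }\mathbb R^N. \tag{4}$$

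**Lemma 1** ([FKP]; see the appendix). *Every solution of (4) with $|\phi|\le C\langle y\rangle^{-a}$ and $|\psi|\le C\langle y\rangle^{-b}$ is a linear combination of $Z_0,\dots,Z_N$.*

**Coordinates.** Let $S$ be a small compact neighbourhood of $\xi_0$ in $\partial\Omega$. Choose orthogonal matrices $\Theta_\xi$, smooth in $\xi\in S$, with $\Theta_\xi e_N=-\nu(\xi)$. In a fixed ball about $0$, the domain $\Omega_\xi=\Theta_\xi^{-1}(\Omega-\xi)$ is $\{x_N>h(x')\}$. Here $h=h_\xi$ is smooth, uniformly in $\xi$, with $h(0)=0$ and $\nabla h(0)=0$.

Put $H_0=H$ and $H_i(\xi)=dH_\xi(\Theta_\xi e_i)$ for $1\le i\le N-1$. The mean curvature of the graph is $\frac{\Delta h}{N-1}+O(|x'|^2)$, so
$$\Delta h(0)=(N-1)H_0(\xi),\qquad \Delta\partial_ih(0)=(N-1)H_i(\xi). \tag{5}$$

We work on $D=\delta^{-1}\Omega_\xi$, which converges locally to the half-space $\mathbb R^N_+$ as $\delta\to0$. Since $\Omega$ is bounded,
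$$\delta\langle y\rangle\le C\quad\text{on }D. \tag{6}$$
On $C^1(\overline D)^2$ and $C(\overline D)^2$, respectively, we use the norms
$$\|(u,v)\|=\sup_D\Big[\langle y\rangle^a\big(|u|+\langle y\rangle|\nabla u|\big)+\langle y\rangle^b\big(|v|+\langle y\rangle|\nabla v|\big)\Big],$$
$$\|(f_1,f_2)\|_*=\sup_D\ \langle y\rangle^{2+\eta}\big[\langle y\rangle^a|f_1|+\langle y\rangle^b|f_2|\big].$$

Until Section 6, $\delta$ and $\varepsilon$ are independent small positive parameters. Constants do not depend on $\delta,\varepsilon,\xi$, and $o(1)$ tends to $0$ as $(\delta,\varepsilon)\to0$, uniformly in $\xi\in S$.

## 3. The Neumann resolvent

Let $K=(-\Delta+\mu\delta^2)^{-1}$ on $D$, with Neumann conditions, acting componentwise. It maps $C(\overline D)$ into $W^{2,2N}(D)$, hence compactly into $C^1(\overline D)$. For $f$ defined on $\mathbb R^N_+$, let $K_0f$ be the Newtonian potential on $\mathbb R^N$ of the even extension of $f$.

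**Lemma 2.** *(i) $\|Kf\|\le C\|f\|_*$.*

*(ii) Let $\delta_n\to0$ and $\xi_n\in S$. If $\|f_n\|_*\le C$ and $f_n\to f$ locally uniformly in the open half-space, then $\|Kf_n-K_0f\|\to0$. Here $K$ and the norms refer to the corresponding domains $D_n$.*

*Proof.* We first show that for $0<\sigma<N-2$ and scalar $f$,
$$|f|\le\langle y\rangle^{-\sigma-2}\quad\Longrightarrow\quad |Kf|+\langle y\rangle|\nabla Kf|\le C\langle y\rangle^{-\sigma}. \tag{7}$$

On $\Omega$ let $\rho=(\delta^2+|x-\xi|^2)^{1/2}$, which corresponds to $\delta\langle y\rangle$. Direct computation gives
$$-\Delta\rho^{-\sigma}\ge\sigma(N-2-\sigma)\rho^{-\sigma-2}.$$
On $\partial\Omega$ we have $|(x-\xi)\cdot\nu|\le C|x-\xi|^2$, so $|\partial_\nu\rho^{-\sigma}|\le C_0\rho^{-\sigma}$. Fix a smooth positive function $\chi$ on $\overline\Omega$ equal to $e^{-C_0\operatorname{dist}(x,\partial\Omega)}$ near $\partial\Omega$. Then $\partial_\nu(\chi\rho^{-\sigma})\ge0$, and for some $\theta>0$,
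$$-\Delta(\chi\rho^{-\sigma})\ge2\theta\rho^{-\sigma-2}-C\rho^{-\sigma-1}\ge\theta\rho^{-\sigma-2}-C_1 .$$
So $\Gamma=\chi\rho^{-\sigma}+C_1/\mu$ satisfies
$$(-\Delta+\mu)\Gamma\ge\theta\rho^{-\sigma-2},\qquad\partial_\nu\Gamma\ge0,\qquad\Gamma\le C\rho^{-\sigma}.$$
The comparison principle and rescaling give $|Kf|\le\theta^{-1}\delta^\sigma\Gamma\le C\langle y\rangle^{-\sigma}$.

By (6) it follows that $|\Delta Kf|\le C\langle y\rangle^{-\sigma-2}$. Apply the local $W^{2,2N}$ estimate for the Neumann problem on $D\cap B(y,\langle y\rangle/2)$, rescaled to unit size. Its constant is uniform, because by (6) the rescaled domain is a dilate of $\Omega_\xi$ by a factor at least $1/C$. This proves (7). It also gives a uniform $C^{1,1/2}$ bound on $\overline D\cap B_R$ for each $R$.

Taking $\sigma=a+\eta$ and $\sigma=b+\eta$ in (7) proves (i), with a factor $\langle y\rangle^{-\eta}$ to spare.

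For (ii), note that $\partial D_n$ is locally the graph of $\delta_n^{-1}h_{\xi_n}(\delta_ny')$, which tends to $0$ in $C^2_{\rm loc}$. Flatten this graph by a vertical shift. By Arzelà–Ascoli, every subsequence of $Kf_n$ has a further subsequence converging in $C^1_{\rm loc}(\overline{\mathbb R^N_+})$.

The limit $z$ satisfies $-\Delta z=f$, has $\partial_Nz=0$ on the boundary, and inherits the bounds (7). By Liouville's theorem its even extension is $K_0f$. Hence $Kf_n-K_0f\to0$ in $C^1(\overline{D_n}\cap B_R)$ for every $R$. The region $|y|>R$ contributes at most $CR^{-\eta}$ to the norm. ∎

## 4. A modified problem

The functions $\Psi_0,\dots,\Psi_{N-1}$ are linearly independent on $\mathbb R^N_+$, since $\Psi_0(0)>0$ and $\Psi_i=V'y_i/|y|$. So we can fix $\zeta_0,\dots,\zeta_{N-1}\in C_c^\infty(\mathbb R^N_+)$ with $\int\zeta_j\Psi_k=\delta_{jk}$. Their supports lie in $D$ for small $\delta$. Consider the following problem for $w=(u,v)$ on $D$, with Neumann conditions:
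$$\begin{aligned}-\Delta u+\mu\delta^2u&=v_+^{q_\varepsilon}+\sum_{k=0}^{N-1}c_k\zeta_k,\qquad c_k:=\int\zeta_k\,(v-V),\\ -\Delta v+\mu\delta^2v&=u_+^{p_\varepsilon}.\end{aligned} \tag{8}$$

**Proposition 3.** *For small $\delta,\varepsilon$ and all $\xi\in S$, problem (8) has a solution with $\|w-W\|=o(1)$. Pulled back to $\Omega$, it depends continuously on $(\delta,\xi)$ in $C^1(\overline\Omega)^2$.*

*Proof.* Put
$$F_\varepsilon(u,v)=(v_+^{q_\varepsilon},u_+^{p_\varepsilon}),\qquad\Pi(u,v)=\Big(\sum_k\zeta_k\int\zeta_kv,\ 0\Big).$$
Then (8) reads $w=K[F_\varepsilon(w)+\Pi(w-W)]$. Let $Q=F_0'(W)+\Pi$ and $L=I-KQ$. By (2) and (3), $\|Qz\|_*\le C\|z\|$.

*Step 1: $L$ is invertible and $\|L^{-1}\|\le C$ for small $\delta$.* Since $KQ$ is compact, it suffices to exclude sequences $\delta_n\to0$, $\xi_n\in S$ and $z_n$ with $\|z_n\|=1$ and $\|Lz_n\|\to0$.

Along a subsequence, $z_n\to z=(\phi,\psi)$ locally uniformly in $\mathbb R^N_+$. Lemma 2(ii) gives
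$$\|z_n-K_0Qz\|\to0. \tag{9}$$
Thus $z=K_0Qz$. With $\lambda_k=\int\zeta_k\psi$, this says that
$$-\Delta\phi=qV^{q-1}\psi+\sum_k\lambda_k\zeta_k,\qquad-\Delta\psi=pU^{p-1}\phi\qquad\text{in }\mathbb R^N_+,$$
with Neumann conditions.

For $j\le N-1$, the pair $Z_j$ solves (4) and also satisfies Neumann conditions. Multiply the two equations by $\Psi_j$ and $\Phi_j$, add, and integrate by parts. The boundary terms on $|y|=R$ are $O(R^{N-2-a-b})\to0$, and we obtain $\lambda_j=0$.

So the even extension of $z$ solves (4). By Lemma 1 and evenness it is a combination of $Z_0,\dots,Z_{N-1}$. Its coefficients are $\int\zeta_j\psi=\lambda_j=0$. Hence $z=0$, and (9) contradicts $\|z_n\|=1$.

*Step 2: contraction.* The solutions of (8) are the fixed points of
$$T(w)=w-L^{-1}\big(w-K[F_\varepsilon(w)+\Pi(w-W)]\big).$$
We have $T'(w)=L^{-1}K\big(F_\varepsilon'(w)-F_0'(W)\big)$. By Step 1 and Lemma 2(i),
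$$\|T'(w)\|\le C\sup_D\Big[\langle y\rangle^{a+2+\eta-b}\big|q_\varepsilon v_+^{q_\varepsilon-1}-qV^{q-1}\big|+\langle y\rangle^{b+2+\eta-a}\big|p_\varepsilon u_+^{p_\varepsilon-1}-pU^{p-1}\big|\Big].$$
If $\|w-W\|\le1$, the bracket is at most $C\langle y\rangle^{-\eta}$ by (2). On bounded sets it tends to $0$ uniformly as $\varepsilon+\|w-W\|\to0$, because $p,q>1$. So there is a fixed $r_0>0$ such that $\|T'(w)\|\le\frac12$ whenever $\|w-W\|\le r_0$ and $\varepsilon$ is small.

Since $W=K_0F_0(W)$, Lemma 2(ii) gives
$$\|T(W)-W\|\le C\|W-KF_\varepsilon(W)\|=o(1).$$
Hence $T$ has a unique fixed point $w$ in the ball $\|w-W\|\le r_0$, and $\|w-W\|\le2\|T(W)-W\|=o(1)$.

*Step 3: continuity.* Let $(\delta_n,\xi_n)\to(\delta,\xi)$ with $\delta>0$. The pulled-back solutions are bounded in $W^{2,2N}(\Omega)$, hence precompact in $C^1(\overline\Omega)$. Each limit point solves (8) for $(\delta,\xi)$ and lies in the corresponding closed ball. By uniqueness it equals $w$. ∎

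## 5. Pohozaev identities

Let $w=(u,v)$ be the solution from Proposition 3, and put
$$\ell=\nabla u\cdot\nabla v+\mu\delta^2uv-\frac{u_+^{p_\varepsilon+1}}{p_\varepsilon+1}-\frac{v_+^{q_\varepsilon+1}}{q_\varepsilon+1},\qquad \ell_0=U'V'-\frac{U^{p+1}}{p+1}-\frac{V^{q+1}}{q+1}.$$
By Proposition 3, (2), (3) and (6),
$$|\ell|+|\ell_0|\le C\langle y\rangle^{-a-b-2},\qquad \ell-\ell_0\to0\ \text{ uniformly on bounded sets}. \tag{10}$$

Let $Y$ be an affine vector field with linear part $J$. Test the equations (8) with $Y\cdot\nabla v$ and $Y\cdot\nabla u$, respectively. Both belong to $H^1(D)$. Adding the results gives
$$\begin{aligned}\sum_kc_k\int\zeta_k\,Y\cdot\nabla v&=\int_D\big[Y\cdot\nabla\ell+\nabla u\cdot(J+J^T)\nabla v\big]\\&=\int_{\partial D}\ell\,Y\cdot\nu+\int_D\big[\nabla u\cdot(J+J^T)\nabla v-\ell\operatorname{tr}J\big].\end{aligned} \tag{11}$$

For $1\le i\le N-1$ let $\omega_i=(\nabla\partial_ih(0),0)\in\mathbb R^N$. We use the fields
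$$Y_0(x)=x,\qquad Y_i(x)=e_i+(\omega_i\cdot x)\,e_N-x_N\,\omega_i .$$
For $i\ge1$, the field $Y_i$ is a translation plus an infinitesimal rotation, so the last integral in (11) vanishes for it.

The rotation is the key point. It cancels the linear term $\omega_i\cdot x$ of $e_i\cdot\nu$ on $\partial\Omega_\xi$. Without it, we would need to know $w-W$ to first order in $\delta$.

**Lemma 4.** *There is a constant $A>0$ such that, for $0\le j\le N-1$,*
$$I_j:=\delta^{-2}\int_{\partial D}\ell(y)\,Y_j(\delta y)\cdot\nu\,dS=A\,H_j(\xi)+o(1).$$

*Proof.* On the graph $x_N=h(x')$ we have $\nu=(\nabla h,-1)\,(1+O(|x'|^2))$, and
$$\begin{aligned}Y_0\cdot(\nabla h,-1)&=x'\cdot\nabla h-h=\tfrac12\nabla^2h(0)[x',x']+O(|x'|^3),\\ Y_i\cdot(\nabla h,-1)&=\partial_ih-\omega_i\cdot x-h\,\omega_i\cdot(\nabla h,0)=\tfrac12\nabla^2\partial_ih(0)[x',x']+O(|x'|^3).\end{aligned}$$
Thus $Y_j\cdot\nu=g_j(x')+O(|x|^3)$, where $g_j$ is a quadratic form. By (5), $\Delta g_j=(N-1)H_j(\xi)$. In particular $|Y_j\cdot\nu|\le C|x|^2$ on all of $\partial\Omega_\xi$.

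By (10), the integrand of $I_j$, including the factor $\delta^{-2}$, is therefore bounded by $C\langle y\rangle^{-a-b}$. The area of $\partial D\cap B_R$ is at most $CR^{N-1}$ for every $R$. Summing over dyadic shells, the region $|y|>R$ contributes $O(R^{N-1-a-b})$, which is uniformly small for large $R$ by (2). On $|y|\le R$ we pass to the limit using (10). Hence
$$I_j=\int_{\mathbb R^{N-1}}\ell_0\,g_j\,dy'+o(1).$$
The mean of $g_j$ over the sphere $|y'|=r$ is $\frac12r^2H_j(\xi)$. Since $\ell_0$ is radial, the formula follows with
$$A=\tfrac12|\mathbb S^{N-2}|\int_0^\infty r^N\ell_0\,dr.$$

It remains to check the sign. Let $E=2U'V'-\ell_0$. The radial equations give $E'=-\frac{2(N-1)}rU'V'$, and $r^{N+1}E\to0$ by (2) and (3). Integration by parts gives $\int_0^\infty r^NE=\frac{2(N-1)}{N+1}\int_0^\infty r^NU'V'$. Therefore
$$\int_0^\infty r^N\ell_0\,dr=\frac4{N+1}\int_0^\infty r^NU'V'\,dr>0.\qquad∎$$

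Define an $N\times N$ matrix $M$ by
$$M_{0k}=\int\zeta_k\,(y\cdot\nabla v+\beta v),\qquad M_{ik}=\int\zeta_k\,Y_i(\delta y)\cdot\nabla v\quad(1\le i\le N-1).$$
Then $M_{jk}=\int\zeta_k\Psi_j+o(1)=\delta_{jk}+o(1)$, so $M$ is invertible. Write $c=(c_0,\dots,c_{N-1})$. Identity (11) for $Y(y)=Y_i(\delta y)$ and Lemma 4 give
$$(Mc)_i=\delta^2\big(AH_i(\xi)+o(1)\big),\qquad1\le i\le N-1. \tag{12}$$

Next take $Y(y)=y$ in (11), and add the equations (8) tested with $\beta v$ and $\alpha u$, respectively. The terms $\int_D\nabla u\cdot\nabla v$ cancel because $\alpha+\beta=N-2$. We obtain
$$(Mc)_0=\delta I_0-2\mu\delta^2\int_Duv+\Big(\frac N{p_\varepsilon+1}-\alpha\Big)\int_Du_+^{p_\varepsilon+1}+\Big(\frac N{q_\varepsilon+1}-\beta\Big)\int_Dv_+^{q_\varepsilon+1}.$$
Since $a+b>N-1$,
$$\delta^2\int_D|uv|\le C\delta^2\int_{|y|\le C/\delta}\langle y\rangle^{-a-b}\,dy=o(\delta).$$
The two coefficients in parentheses equal $\frac{Ns\varepsilon}{(p+1)^2}+O(\varepsilon^2)$ and $\frac{Nt\varepsilon}{(q+1)^2}+O(\varepsilon^2)$. By dominated convergence, the last two integrals both tend to
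$$A_0:=\int_{\mathbb R^N_+}U^{p+1}=\int_{\mathbb R^N_+}\nabla U\cdot\nabla V=\int_{\mathbb R^N_+}V^{q+1}>0.$$
Hence
$$(Mc)_0=\delta\big(AH(\xi)+o(1)\big)+\varepsilon\big(NA_0\kappa+o(1)\big). \tag{13}$$

## 6. Proof of the Theorem

Put
$$d_0=-\frac{NA_0\kappa}{AH(\xi_0)}>0,$$
and take $\delta=d\varepsilon$ with $d\in[d_0/2,2d_0]$. By Proposition 3, the map
$$G_\varepsilon(d,\xi)=\big(\varepsilon^{-1}(Mc)_0,\ \delta^{-2}(Mc)_1,\dots,\delta^{-2}(Mc)_{N-1}\big)$$
is continuous. By (12) and (13), as $\varepsilon\to0$ it converges uniformly to
$$G(d,\xi)=\big(A\,d\,H(\xi)+NA_0\kappa,\ AH_1(\xi),\dots,AH_{N-1}(\xi)\big).$$

The map $G$ vanishes at $(d_0,\xi_0)$. Its derivative there is block diagonal, with invertible blocks $AH(\xi_0)$ and $A\operatorname{Hess}H(\xi_0)$. So $G$ has Brouwer degree $\pm1$ on every small ball about $(d_0,\xi_0)$. Consequently, for small $\varepsilon$, the map $G_\varepsilon$ has a zero $(d_\varepsilon,\xi_\varepsilon)$, with $(d_\varepsilon,\xi_\varepsilon)\to(d_0,\xi_0)$.

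At this zero $c=0$, because $M$ is invertible. The right-hand sides of (8) are then $C^1$, nonnegative and not identically zero. By Schauder theory and the strong maximum principle, $u$ and $v$ are classical and positive.

To undo the scaling, let
$$\alpha_\varepsilon=\frac{2(q_\varepsilon+1)}{p_\varepsilon q_\varepsilon-1}=\alpha+O(\varepsilon),\qquad\beta_\varepsilon=\frac{2(p_\varepsilon+1)}{p_\varepsilon q_\varepsilon-1}=\beta+O(\varepsilon).$$
These satisfy $q_\varepsilon\beta_\varepsilon=\alpha_\varepsilon+2$ and $p_\varepsilon\alpha_\varepsilon=\beta_\varepsilon+2$. So, with $\delta=\delta_\varepsilon=d_\varepsilon\varepsilon$, $\xi=\xi_\varepsilon$ and $x=\xi+\delta\Theta_\xi y$, the functions
$$u_\varepsilon(x)=\delta^{-\alpha_\varepsilon}u(y),\qquad v_\varepsilon(x)=\delta^{-\beta_\varepsilon}v(y)$$
solve (1).

Finally, $(-\Delta+\mu)(u_\varepsilon-PU_{\delta,\xi})=v_\varepsilon^{q_\varepsilon}-V_{\delta,\xi}^q$ by the definition of $P$, and
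$$\int_\Omega\big|v_\varepsilon^{q_\varepsilon}-V_{\delta,\xi}^q\big|^{\frac{q+1}q}dx=\int_D\big|\delta^{\,q\beta-q_\varepsilon\beta_\varepsilon}\,v^{q_\varepsilon}-V^q\big|^{\frac{q+1}q}dy .$$
Here $\delta^{\,q\beta-q_\varepsilon\beta_\varepsilon}=e^{O(\varepsilon|\log\varepsilon|)}\to1$. The integrand is at most $C\langle y\rangle^{-(q+1)b+O(\varepsilon)}$, and $(q+1)b>N$ by (2). So the integral tends to $0$ by dominated convergence. The other component is treated in the same way, using $(p+1)a>N$. This is the asserted convergence in $X$. ∎

## Appendix. Proof of Lemma 1

The lemma is a case of the theorem of [FKP], so this appendix may be skipped. We use the classical Perron–Frobenius argument on half-spaces, followed by the radial argument of [FKP].

After subtracting a combination of the $Z_j$, we may assume that $\psi(0)=0$ and $\int_{B_1}y\,\psi\,dy=0$.

Fix a unit vector $e$. Let $(\phi_e,\psi_e)$ be the odd part of $(\phi,\psi)$ under reflection in $e^\perp$. Let $\mathcal G$ be the Dirichlet Green operator of $\Sigma=\{y\cdot e>0\}$, whose kernel is symmetric and positive. By decay and Liouville's theorem,
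$$\phi_e=\mathcal G(qV^{q-1}\psi_e),\qquad\psi_e=\mathcal G(pU^{p-1}\phi_e). \tag{14}$$
The pair $(f,g)=-\partial_eW$ is positive in $\Sigma$ and also satisfies (14). Therefore
$$\int_\Sigma pU^{p-1}f\,|\phi_e|\le\int_\Sigma pU^{p-1}f\,\mathcal G\big(qV^{q-1}|\psi_e|\big)=\int_\Sigma qV^{q-1}g\,|\psi_e|.$$
These integrals are finite by (2) and (3). Exchanging the roles of the two components gives the reverse inequality between the outer terms. So equality holds, which forces $\psi_e$ not to change sign in $\Sigma$.

If $\psi_e\not\equiv0$, then by (14) it has a strict sign in $\Sigma$. This contradicts $\int_{B_1\cap\Sigma}(y\cdot e)\,\psi_e=0$. Hence $\psi_e=\phi_e=0$ for every $e$, so $\phi$ and $\psi$ are radial. They satisfy
$$r^{N-1}\psi'=-\int_0^r\tau^{N-1}pU^{p-1}\phi\,d\tau,\qquad r^{N-1}\phi'=-\int_0^r\tau^{N-1}qV^{q-1}\psi\,d\tau .$$

Suppose $\phi(0)>0$. As long as $\phi$ stays positive, $\psi$ decreases from $0$, and so $\phi$ increases. Thus $\phi$ increases for all $r$, contradicting its decay. The case $\phi(0)<0$ is symmetric. So $\phi(0)=\psi(0)=0$, and Gronwall's inequality gives $\phi=\psi=0$. ∎
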